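\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AF}{A_F^+}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Gtor}{\Gamma_{\mathrm{tor}}}
\newcommand{\Syn}{\mathcal{S}^{\bullet}}
\newcommand{\BK}{\mathcal{D}^{\bullet}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}

\title{\textsc{A short proof that Wach modules compute\\
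Bloch--Kato Selmer groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
Abhinandan proved that, for $p\geqslant 3$, the syntomic complex of a Wach
module rationally computes the Bloch--Kato Selmer groups of the corresponding
crystalline representation. We give a short proof that treats all degrees at
once: a single polynomial in $\gamma$ shows that the kernel of reduction modulo
$q-1$ is rationally acyclic. The argument also covers $p=2$ and bounds the
torsion. The variant over the smaller ring of Fontaine and Wach follows by
taking invariants.

\section{Introduction}

Let $\kappa$ be a perfect field of characteristic $p$, put $O_F:=W(\kappa)$ and
$F:=O_F[1/p]$, and write $G_F$ for the absolute Galois group of $F$. A
crystalline representation $V$ of $G_F$ can be described by its filtered
$\varphi$-module, by its \'etale $(\varphi,\Gamma)$-module, or by its Wach module
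(see \cite{Fon90,Wac96,Col99,Ber04}). Each description comes with a complex.
These are due to Bloch and Kato \cite{BK90}, Herr \cite{Her98} and Abhinandan
\cite{Abh24}, respectively.

The main theorem of \cite{Abh24} says that the third complex computes the groups
$H^k_f(G_F,V)$ once $p$ is inverted. It is proved there by a different method in
each of the degrees $0$, $1$ and $2$. A quasi-isomorphism with the complex of
Bloch and Kato is then deduced in \cite[Remark 4.3]{Abh24}. This suggests the
following:

\begin{ques}
Can that quasi-isomorphism be seen directly, without computing the cohomology of
either complex?
\end{ques}

We show that it can, by an elementary argument (see Proposition \ref{prop:key}),
and that the theorem follows.

\subsection{Bloch--Kato Selmer groups}

Recall that $H^0_f(G_F,V):=V^{G_F}$, that $H^k_f(G_F,V):=0$ for $k\geqslant 2$,
and that
\[
H^1_f(G_F,V):=\ker\bigl(H^1(G_F,V)\to H^1(G_F,\Bcris\otimes_{\QQ_p}V)\bigr).
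\]
For a filtered $\varphi$-module $D$, write $\BK(D)$ for the complex
$\Fil^0D\xrightarrow{1-\varphi}D$ in degrees $0$ and $1$. By Bloch and Kato, the
groups above form the cohomology of $\BK(\Dcris(V))$ (see Proposition
\ref{prop:bk}).

\subsection{Syntomic complexes and Galois cohomology}

Let $\chi\colon\Gamma_F:=\mathrm{Gal}(F(\mu_{p^\infty})/F)\iso\ZZ_p^\times$ be the
cyclotomic character, and let $\gamma$ be a topological generator of
$\Gamma_0:=\chi^{-1}(1+2p\ZZ_p)$. Put $\AF:=O_F[[\mu]]$, $q:=1+\mu$ and
$[p]_q:=(q^p-1)/(q-1)$.

\subsubsection{Syntomic complex over $\AF$}

Let $N$ be a Wach module over $\AF$ and $V$ its crystalline representation (see
Section \ref{sec:wach}). The Nygaard filtration is
$\Fil^kN:=\{x\in N:\varphi(x)\in[p]_q^kN\}$, and $\nabla_q:=\mu^{-1}(\gamma-1)$.

\begin{defi}[{\cite[Definition 1.1]{Abh24}}]
The \emph{syntomic complex} of $N$ is
\[
\Syn(N)\colon\quad \Fil^0N\longrightarrow\Fil^{-1}N\oplus N\longrightarrow N,
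\]
with differentials $w\mapsto(\nabla_qw,(1-\varphi)w)$ and
$(x,y)\mapsto(1-[p]_q\varphi)x-\nabla_qy$.
\end{defi}

\begin{thm}\label{thm:main}
For every prime $p$, every Wach module $N$ over $\AF$ and every $k\in\NN$, there
is an isomorphism, natural in $N$,
\[
H^k(\Syn(N))[1/p]\iso H^k_f(G_F,V).
\]
\end{thm}

For $p\geqslant3$ this is \cite[Theorem 1.2]{Abh24}. The case $p=2$ is left open
in \cite[Remark 1.10]{Abh24}.

The proof runs as follows. Reduction modulo $\mu$ maps $\Syn(N)$ onto
$\BK(N/\mu N)$. On the cohomology of the kernel, $\gamma$ acts as the identity,
while $\prod_{j=1}^r(\gamma-\chi(\gamma)^j)$ acts as zero for large $r$. So this
cohomology is killed by the nonzero number $\prod_{j=1}^r(1-\chi(\gamma)^j)$. It
remains to use Berger's classical identification of $(N/\mu N)[1/p]$ with
$\Dcris(V)$. That identification and two basic properties of $\Bcris$ are the
only results we quote without proof.

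\begin{rem}
The proof in \cite{Abh24} uses a descent theorem and the period isomorphism in
degree $0$. In degree $1$ it builds extensions of Wach modules from cocycles,
computes Baer sums, and invokes the exactness of the rational Wach functor. In
degree $2$ it twists and argues by induction on the order of a pole. Proposition
\ref{prop:key}, together with the results of Berger and Bloch--Kato (both also
recalled in \cite{Abh24}), replaces all three arguments.
\end{rem}

\begin{rem}
The ingredients have precedents. The reduction map and its kernel are written
down in \cite[Remark 4.3]{Abh24}. The degree $2$ calculation in
\cite[Lemma 4.9, Remark 4.10]{Abh24}, which divides by the numbers
$\chi(\gamma)^j-1$ and sums a geometric series, is the closest earlier argument.
Colmez used a similar d\'evissage for rank one modules over the Robba ring
\cite[\S2]{Col08}, and products of the operators $\gamma-\chi(\gamma)^j$ are a
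familiar device in the theory of Wach modules (cf.\ \cite{Ber04}). What we add is
to let such a product act on the whole complex, where $\gamma$ is homotopic to
the identity.
\end{rem}

\begin{rem}
Analogous comparisons for prismatic $F$-gauges, which rest on the theory of the
syntomification, appear in \cite[Proposition 6.7.3]{Bha22} and
\cite[\S5]{Hau24}. Du and Zhao construct Breuil--Kisin analogues of $\Syn(N)$.
Their reduction modulo $u$ for effective modules \cite[Theorem C]{DZ26} parallels
the case $r=0$ of Proposition \ref{prop:key}. \v{C}oupek, Gazaki and Marmora
\cite{CGM26} study integral versions of Theorem \ref{thm:main}, starting from the
description of $H^1$ by extensions in \cite{Abh24}.
\end{rem}

\subsubsection{Syntomic complex over $S$}

Whenever the ring $S$ appears we assume $p\geqslant3$, so that
$\Gamma_F=\Gamma_0\times\Gtor$ with $\Gtor\simeq\FF_p^\times$. Put
$\pt:=\sum_{a\in\FF_p}q^{[a]}$, where $[a]$ is the Teichm\"uller lift, and put
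$\mu_0:=\pt-p$ and $S:=O_F[[\mu_0]]$. We also reprove the other two main results
of \cite{Abh24}. Neither is needed for Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.6]{Abh24}}]\label{thm:descent}
The functors $M\mapsto\AF\otimes_SM$ and $N\mapsto N^{\Gtor}$ are mutually
quasi-inverse, exact $\otimes$-equivalences between Wach modules over $S$ and
Wach modules over $\AF$.
\end{thm}

For a Wach module $M$ over $S$, put $\Fil^kM:=\{x\in M:\varphi(x)\in\pt^kM\}$ and
$\nabla_0:=\mu_0^{-1}(\gamma-1)$. Its syntomic complex is
\[
\Syn(M)\colon\quad\Fil^0M\longrightarrow\Fil^{-p+1}M\oplus M\longrightarrow M,
\]
with differentials $w\mapsto(\nabla_0w,(1-\varphi)w)$ and
$(x,y)\mapsto(1-u\pt^{p-1}\varphi)x-\nabla_0y$. Here $u\in S^\times$ is defined by
$\varphi(\mu_0)=u\pt^{p-1}\mu_0$. This unit is not displayed in
\cite[Definition 1.7]{Abh24}, but it is needed for the differentials to compose
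to zero. With it, $\Syn(M)$ is isomorphic to the complex used in the proof of
\cite[Proposition 4.13]{Abh24}.

\begin{thm}[{\cite[Theorem 1.8]{Abh24}}]\label{thm:S}
Let $M$ be a Wach module over $S$, and $V$ the representation attached to
$\AF\otimes_SM$. For every $k\in\NN$ there is an isomorphism, natural in $M$,
\[
H^k(\Syn(M))[1/p]\iso H^k_f(G_F,V).
\]
\end{thm}

\subsection{Outline of the paper}

Section \ref{sec:reps} collects the background on period rings and Selmer groups.
Section \ref{sec:wach} does the same for Wach modules and proves Theorem
\ref{thm:descent}. Theorem \ref{thm:main} is proved in Section \ref{subsec:main},
and Theorem \ref{thm:S} in Section \ref{subsec:S}.

\section{$p$-adic representations}\label{sec:reps}

\subsection{Period rings}

The ring $\AF$ is a complete local factorial ring with maximal ideal
$\mm=(p,\mu)$. Its Frobenius extends that of $O_F$ by $\varphi(q)=q^p$, and
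$g\in\Gamma_F$ acts $O_F$-linearly by $g(q)=q^{\chi(g)}$. Thus
\begin{equation}\label{eq:basic}
\varphi(\mu)=[p]_q\,\mu,\qquad [p]_q\equiv p \bmod \mu,\qquad
g(\mu)\equiv\chi(g)\mu \bmod \mu^2.
\end{equation}

For the statements over $S$ we need the standard facts
\begin{equation}\label{eq:S}
\mu_0\in\mu^{p-1}(\AF)^\times,\qquad (\AF)^{\Gtor}=S,\qquad
\pt\in[p]_q(\AF)^\times.
\end{equation}
For the first, expand $q^{[a]}=\exp([a]\log q)$ to see that the lowest term of
$\mu_0$ is $\mu^{p-1}/(p-2)!$. For the second, $\mu_0$ is invariant, and by
\eqref{eq:basic} the lowest term of any invariant series has degree divisible by
$p-1$. Such a series can therefore be expanded in powers of $\mu_0$. For the
third, $\pt$ vanishes at $q=\zeta_p$ and has constant term $p$. It follows from
\eqref{eq:S} that $S\cap\mu\AF=\mu_0S$ and that $u$ is indeed a unit of $S$.

\subsection{Bloch--Kato Selmer groups}

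We use two results of Fontaine. First, the sequence
\begin{equation}\label{eq:fes}
0\longrightarrow\QQ_p\longrightarrow\Fil^0\Bcris
\xrightarrow{\;1-\varphi\;}\Bcris\longrightarrow0
\end{equation}
is exact \cite[Th\'eor\`eme 5.3.7]{Fon94a}. Second, the functor $\Fil^0\Dcris$ is
exact on crystalline representations \cite[\S\S3, 5]{Fon94b}. The next statement
is \cite[Corollary 3.8.4]{BK90}. We recall the standard proof to make clear that
$\kappa$ need not be finite.

\begin{prop}\label{prop:bk}
For $V$ crystalline and $k\in\NN$, there is a natural isomorphism
$H^k(\BK(\Dcris(V)))\iso H^k_f(G_F,V)$.
\end{prop}

\begin{proof}
The tensor product of \eqref{eq:fes} with $V$ gives an exact sequence
\[
0\to V^{G_F}\to\Fil^0\Dcris(V)\xrightarrow{1-\varphi}\Dcris(V)
\xrightarrow{\;\delta\;}H^1(G_F,V),
\]
and the image of $\delta$ lies in $H^1_f(G_F,V)$ by construction. Conversely, let
$0\to V\to W\to\QQ_p\to0$ have its class $[W]$ in $H^1_f(G_F,V)$. This extension
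splits over $\Bcris$, so $W$ is crystalline and $1$ has a lift
$e\in\Fil^0\Dcris(W)$. Let $w\in W$ be a lift of $1$. Then $b:=w-e$ lies in
$\Fil^0\Bcris\otimes V$, and it satisfies $(1-\varphi)b=(\varphi-1)e$ and
$(g-1)b=(g-1)w$ for $g\in G_F$. Hence $[W]=\delta((\varphi-1)e)$.
\end{proof}

\section{Wach modules}\label{sec:wach}

\begin{defi}
A \emph{Wach module} over $\AF$ is a finite free $\AF$-module $N$ together with
\begin{enumerate}
\item[(1)] a continuous semilinear action of $\Gamma_F$ that is trivial on
$N/\mu N$;
\item[(2)] a $\Gamma_F$-equivariant Frobenius-semilinear map
$\varphi\colon N\to N[1/[p]_q]$ whose matrix in a basis of $N$ is invertible over
$\AF[1/[p]_q]$.
\end{enumerate}
Wach modules over $S$ are defined in the same way, with $(S,\Gamma_0,\mu_0,\pt)$
in place of $(\AF,\Gamma_F,\mu,[p]_q)$.
\end{defi}

One often states (2) in terms of a $\varphi$-stable submodule $\mu^bN$. The two
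forms are equivalent because $\varphi(\mu^bx)=\mu^b[p]_q^b\varphi(x)$, and
likewise over $S$.

\subsection{Descent of Wach modules}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $N$ be a Wach module over $\AF$. Averaging a basis over $\Gtor$ does not
change it modulo $\mu$. By Nakayama's lemma we get a basis $m_1,\dots,m_d$ fixed
by $\Gtor$. By \eqref{eq:S}, the module $M:=N^{\Gtor}$ equals $\bigoplus_iSm_i$,
so $\AF\otimes_SM=N$. For $g\in\Gamma_0$ we have
$(g-1)M\subset M\cap\mu N=\mu_0M$. The matrix of $\varphi$ in this basis and its
inverse are fixed by $\Gtor$, so their entries lie in $S[1/\pt]$. Thus $M$ is a
Wach module over $S$.

Conversely, let $M$ be a Wach module over $S$, with $\Gtor$ acting trivially. By
\eqref{eq:S}, $\AF\otimes_SM$ is a Wach module over $\AF$ whose module of
invariants is $M$. So the functors are quasi-inverse. Base change respects tensor
products, and hence so does its quasi-inverse. Base change is exact because short
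exact sequences of free modules split, and taking invariants is exact because
$p-1\in\ZZ_p^\times$.
\end{proof}

\subsection{Wach modules and crystalline representations}

Let $N$ be a Wach module over $\AF$, and let $\Fil^k(N/\mu N)$ be the image of
$\Fil^kN$. By \eqref{eq:basic}, $\varphi$ induces a Frobenius on
$(N/\mu N)[1/p]$.

\begin{thm}[{Berger \cite[Proposition III.4.2, Th\'eor\`eme III.4.4]{Ber04}}]
\label{thm:berger}
The representation $V:=(W(\mathbb{C}_p^\flat)\otimes_{\AF}N)^{\varphi=1}[1/p]$ is
crystalline, and there is a natural isomorphism of filtered $\varphi$-modules
$(N/\mu N)[1/p]\iso\Dcris(V)$.
\end{thm}

This holds for every $p$. It is often stated for positive $V$, that is, when
$\varphi(N)\subset N$, and the general case follows by twisting. Indeed, passing
from $V$ to $V(r)$ replaces $N$ by $\mu^{-r}N(r)$ and $\Dcris(V)$ by
$t^{-r}\Dcris(V)(r)$, where $t=\log q$. On both sides of the isomorphism this
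multiplies $\varphi$ by $p^{-r}$ and shifts the filtration by $r$. The result is
independent of the twist because $t/\mu\equiv1\bmod\mu$.

\subsection{Nygaard filtration on Wach modules}

We need only one property of the filtration (cf.\ \cite[Lemma 3.14]{Abh24}).

\begin{lem}\label{lem:fil}
For $j\geqslant0$ we have $\mu^jN\cap\Fil^0N=\mu^j\Fil^{-j}N$, and $\varphi$ maps
this module into $\mu^jN$.
\end{lem}

\begin{proof}
For $x\in N$ we have $\varphi(\mu^jx)=\mu^jy$, where
$y:=[p]_q^j\varphi(x)\in N[1/[p]_q]$. Since $N$ is free and $\mu$ and $[p]_q$ are
coprime in $\AF$, the element $\mu^jy$ lies in $N$ if and only if $y$ does.
\end{proof}

\section{Syntomic complexes and Galois cohomology}

\subsection{Syntomic complex over $\AF$}\label{subsec:main}

Let $N$ be a Wach module over $\AF$. By Lemma \ref{lem:fil}, the maps
$w\mapsto w$, $(x,y)\mapsto(\mu x,y)$ and $z\mapsto\mu z$ identify $\Syn(N)$ with
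the complex
\[
K_0\colon\quad\Fil^0N\longrightarrow(\mu N\cap\Fil^0N)\oplus N
\longrightarrow\mu N,
\]
whose differentials are
\[
d(w)=((\gamma-1)w,(1-\varphi)w),\qquad d(x,y)=(1-\varphi)x-(\gamma-1)y.
\]
The group $\Gamma_F$ acts termwise on $K_0$ and commutes with $d$. For
$j\geqslant1$, let $K_j\subset K_0$ consist of the cochains whose entries all lie
in $\mu^jN$. By Lemma \ref{lem:fil} this is a subcomplex. Reduction modulo $\mu$
gives an exact sequence, natural in $N$,
\begin{equation}\label{eq:red}
0\longrightarrow K_1\longrightarrow K_0\longrightarrow\BK(N/\mu N)
\longrightarrow0.
\end{equation}
Choose $r\geqslant0$ such that $[p]_q^r\varphi(N)\subset N$, and put
\[
P(X):=\prod_{j=1}^r\bigl(X-\chi(\gamma)^j\bigr)\in\ZZ_p[X].
\]

\begin{prop}\label{prop:key}
All cohomology groups of $K_1$ are killed by $P(1)$.
\end{prop}

\begin{proof}
(1) \emph{The operator $P(\gamma)$ maps $K_1$ into $K_{r+1}$.}
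Since $\gamma$ is trivial on $N/\mu N$, it acts on $\mu^jN/\mu^{j+1}N$ as
$\chi(\gamma)^j$, by \eqref{eq:basic}. So $\gamma-\chi(\gamma)^j$ maps $K_j$ into
$K_{j+1}$.

\smallskip
(2) \emph{The complex $K_{r+1}$ is acyclic.}
Put $L:=\mu^{r+1}N$. By the choice of $r$ we have
$\varphi(L)\subset[p]_qL\subset\mm L$. In particular $L\subset\Fil^0N$, so
$K_{r+1}$ is the Koszul complex $L\to L\oplus L\to L$ of the commuting operators
$\gamma-1$ and $1-\varphi$. As $\varphi(\mm)\subset\mm$, we get
$\varphi^n(L)\subset\mm^nL$. Hence $1-\varphi$ is bijective on $L$, with inverse
$\sum_{n\geqslant0}\varphi^n$, and the Koszul complex is acyclic.

\smallskip
(3) \emph{On $K_1$, the operator $\gamma$ is homotopic to the identity.}
Put $h(x,y):=x$ in degree $1$ and $h(z):=(0,-z)$ in degree $2$. These maps
preserve $K_1$, and the formulas for $d$ give $dh+hd=\gamma-1$.

\smallskip
By (1) and (2), $P(\gamma)$ acts on $H^k(K_1)$ as zero. By (3), it acts as
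$P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\chi(\gamma)$ is not a root of unity, $P(1)$ is a nonzero element of $\ZZ_p$.
So $K_1[1/p]$ is acyclic. Now \eqref{eq:red}, Theorem \ref{thm:berger} and
Proposition \ref{prop:bk} give, in this order, natural isomorphisms
\[
H^k(\Syn(N))[1/p]\iso H^k(\BK(N/\mu N))[1/p]\iso H^k(\BK(\Dcris(V)))
\iso H^k_f(G_F,V).\qedhere
\]
\end{proof}

\begin{rem}
In degree $1$ this is the isomorphism of \cite{Abh24}, up to sign. Let $E$ be an
extension of $\AF[1/p]$ by $N[1/p]$ in rational Wach modules, let $W$ be its
representation, and let $e\in E$ lift $1$. In \cite{Abh24}, the class $[W]$
corresponds to the cocycle $(\nabla_qe,(1-\varphi)e)$. Since $\varphi(e)\in E$,
the reduction $\bar e$ lies in $\Fil^0\Dcris(W)$. Our map sends the cocycle to
$\delta((1-\varphi)\bar e)$, which is $-[W]$ by the proof of Proposition
\ref{prop:bk}.
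\end{rem}

\subsection{Syntomic complex over $S$}\label{subsec:S}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Put $N:=\AF\otimes_SM$. By \eqref{eq:S}, the $\Gtor$-invariants of $N$, $\mu N$
and $\Fil^kN$ are $M$, $\mu_0M$ and $\Fil^kM$. Lemma \ref{lem:fil} with $j=p-1$
then gives
\[
(\mu N\cap\Fil^0N)^{\Gtor}=\mu_0M\cap\Fil^0N=\mu_0\Fil^{-p+1}M.
\]
So $w\mapsto w$, $(x,y)\mapsto(\mu_0x,y)$ and $z\mapsto\mu_0z$ identify $\Syn(M)$
with $K_0^{\Gtor}$. Taking $\Gtor$-invariants is exact, and $\Gtor$ acts trivially
on $N/\mu N$. Hence the quasi-isomorphism $K_0[1/p]\to\BK(N/\mu N)[1/p]$
restricts to a quasi-isomorphism $\Syn(M)[1/p]\to\BK(N/\mu N)[1/p]$. We conclude
by Theorem \ref{thm:berger} and Proposition \ref{prop:bk}.
\end{proof}

\begin{rem}
The proof bounds the torsion. For $p\geqslant3$ we have
$v_p(1-\chi(\gamma)^j)=1+v_p(j)$. So $p^r\,r!$ kills the kernel and cokernel of
$H^k(\Syn(N))\to H^k(\BK(N/\mu N))$, and in particular it kills $H^2(\Syn(N))$.
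Over $S$ only the factors of $P$ with $(p-1)\mid j$ are needed, because
$K_j^{\Gtor}=K_{j+1}^{\Gtor}$ for all other $j$. The bound for $\Syn(M)$ is
therefore $p^s\,s!$, where $s=\lfloor r/(p-1)\rfloor$. If $r\leqslant p-2$, then
$\Syn(M)\to\BK(N/\mu N)$ is a quasi-isomorphism without inverting $p$.
\end{rem}

\begin{rem}
Some torsion does occur. Let $p\geqslant3$ and $N=\mu^{-1}\AF\epsilon$, where
$\varphi(\epsilon)=\epsilon$ and $g(\epsilon)=\chi(g)\epsilon$. This is the Wach
module of $\ZZ_p(1)$, and $(\Fil^0N)^{\varphi=1}=\ZZ_p\epsilon$. The cocycle
$(\epsilon,0)$ of $K_1$ therefore has order exactly $p$ in $H^1(K_0)$. The group
$\Gtor$ acts on its class through $\chi\bmod p$, so the class does not come from
$H^1(\Syn(M))$. Thus the bijectivity of $H^1(\Syn(M))\to H^1(\Syn(N))$, stated
integrally in \cite[Proposition 4.13]{Abh24}, holds in general only after
inverting $p$.
\end{rem}

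\begin{thebibliography}{CGM26}
\small

\bibitem[Abh24]{Abh24} Abhinandan, \emph{Crystalline part of the Galois cohomology
of crystalline representations}, arXiv:2405.17012.

\bibitem[Ber04]{Ber04} L.~Berger, \emph{Limites de repr\'esentations cristallines},
Compos. Math. 140 (2004), 1473--1498.

\bibitem[Bha22]{Bha22} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes,
Princeton, 2022.

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers
of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[Col99]{Col99} P.~Colmez, \emph{Repr\'esentations cristallines et
repr\'esentations de hauteur finie}, J. reine angew. Math. 514 (1999), 119--143.

\bibitem[Col08]{Col08} P.~Colmez, \emph{Repr\'esentations triangulines de
dimension $2$}, Ast\'erisque 319 (2008), 213--258.

\bibitem[CGM26]{CGM26} P.~\v{C}oupek, E.~Gazaki and A.~Marmora, \emph{Exactness
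property of Breuil--Kisin functors and Bloch--Kato Selmer groups},
arXiv:2603.26035.

\bibitem[DZ26]{DZ26} H.~Du and L.~Zhao, \emph{A prismatic Herr complex for
Bloch--Kato Selmer groups}, arXiv:2611.37653.

\bibitem[Fon90]{Fon90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des
corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 249--309.

\bibitem[Fon94a]{Fon94a} J.-M.~Fontaine, \emph{Le corps des p\'eriodes
$p$-adiques}, Ast\'erisque 223 (1994), 59--111.

\bibitem[Fon94b]{Fon94b} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques
semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem[Hau24]{Hau24} M.~Hauck, \emph{A stacky approach to $p$-adic Hodge theory},
arXiv:2409.10557.

\bibitem[Her98]{Her98} L.~Herr, \emph{Sur la cohomologie galoisienne des corps
$p$-adiques}, Bull. Soc. Math. France 126 (1998), 563--600.

\bibitem[Wac96]{Wac96} N.~Wach, \emph{Repr\'esentations $p$-adiques potentiellement
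cristallines}, Bull. Soc. Math. France 124 (1996), 375--400.

\end{thebibliography}

\end{document}
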